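\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the Plateau flow]
{A short proof of Struwe's theorem\\ on the Plateau flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Struwe's theorem on global existence, uniqueness, bubbling, and
asymptotic behavior for the heat flow of half-harmonic maps from $S^1$ into a closed manifold
$N\subset\R^n$. The normal part of the half-Laplacian of a map into $N$ is a commutator with the
Hilbert transform. One application of the Cauchy--Schwarz inequality to its Fourier coefficients
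leads to local existence, to the small-energy estimate, and to all higher derivative bounds.
No hypothesis on the normal bundle of $N$ is needed.
\end{abstract}

\maketitle

\section{Background and results}

\subsection{Half-harmonic maps and their heat flow}
Let $B$ be the unit disc. We identify a function $u$ on $S^1=\partial B$ with its harmonic
extension, so that in polar coordinates $(r,\phi)$ the half-Laplacian is
$\Lambda u=\partial_ru$. Given a smooth closed submanifold $N\subset\R^n$, let $P(p)$ be the
orthogonal projection onto $T_pN$. Following Da Lio--Rivi\`ere \cite{DR1,DR2}, one calls
$u\colon S^1\to N$ half-harmonic if
\begin{equation}\label{static}
  P(u)\Lambda u=0 .
\end{equation}
Non-constant solutions parametrize minimal discs with free boundary on $N$; see \cite{DMR,MS}.
We study the associated heat flow, or Plateau flow,
\begin{equation}\label{flow}
  u_t+P(u)\Lambda u=0\ \hbox{ on }S^1\times(0,\infty),\qquad u(0)=u_0\in H^{1/2}(S^1;N).
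\end{equation}

Wettstein \cite{We1,We2,We3} analyzed \eqref{flow} by means of fractional calculus.
Struwe \cite{St} obtained the full analogue of his theorem \cite{St85} on the harmonic map flow
of surfaces, for targets with parallelizable normal bundle. Building on these papers,
Wright \cite{Wr} enlarged the uniqueness class, and Rupflin--Struwe--Wright \cite{RSW} treated
domains other than the disc. Whether singularities do occur in finite time appears to be open;
see \cite{KMS}. Our purpose is to give a simpler proof of the theorem in \cite{St}.

\subsection{Energy}
Equation \eqref{flow} is the $L^2(S^1)$-gradient flow of $E(u)=E(u;B)$, where
\[
  E(u;U)=\frac12\int_{U\cap B}|\nabla u|^2dz .
\]
A \emph{weak solution} on $[0,T)$ is a map $u\in L^\infty([0,T);H^{1/2}(S^1;N))$ with
$u_t\in L^2(S^1\times[0,T))$ such that, with $P$ smoothly extended to $\R^n$,
\begin{equation}\label{weak}
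  \int_0^T\Big(\int_{S^1}u_t\cdot\psi\,d\phi+\int_B\nabla u\cdot\nabla(P(u)\psi)\,dz\Big)dt=0
\end{equation}
for all $\psi\in C_c^\infty(\bar B\times(0,T);\R^n)$. We always take the representative that is
continuous in time with values in $L^2(S^1)$. It is weakly continuous with values in $H^1(B)$.
If $u(t)\in H^1(S^1)$ for almost every $t$, then \eqref{weak} says that the equation in
\eqref{flow} holds almost everywhere.

\subsection{Results}
Let $\delta=\delta(N)>0$ be the constant of Proposition \ref{H1} below. We say that
\emph{a bubble forms} at $z_0\in S^1$ along the times $t_k$ if
$\liminf_kE(u(t_k);B_R(z_0))\ge\delta$ for every $R>0$, and if there are M\"obius
transformations $\Phi_k$ of $B$ with
\[
  \Phi_k\rightharpoonup z_0,\qquad u(t_k)\circ\Phi_k\rightharpoonup\bar u
  \qquad\hbox{weakly in }H^1(B),
\]
where $\bar u\in C^\infty(\bar B)$ is conformal and half-harmonic with $E(\bar u)\ge\delta$.

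\begin{theorem}\label{main}
Let $N\subset\R^n$ be any smooth closed submanifold, and let $u_0\in H^{1/2}(S^1;N)$.

i) Problem \eqref{flow} has a global weak solution $u$ with non-increasing energy and
\begin{equation}\label{ei}
  E(u(T))+\int_0^T\int_{S^1}|u_t|^2d\phi\,dt\le E(u_0)\quad\hbox{for all }T>0 .
\end{equation}
For $t>0$ it is smooth away from a set $\Sigma\subset S^1\times(0,\infty)$ of at most
$E(u_0)/\delta$ points. That is, all derivatives $\nabla^ju$ are continuous on
$(\bar B\times(0,\infty))\setminus\Sigma$, and $u$ is $C^\infty$ in $(z,t)$ except at the
``singular'' times occurring in $\Sigma$. If $u_0$ is smooth, then $u$ is smooth up to $t=0$.

ii) The solution is unique among weak solutions that have non-increasing energy and belong to
$H^1(S^1)$ at almost every time. In particular, it is unique in the class described in i).

iii) For each singular time $T$ there are times $t_k\uparrow T$ along which a bubble forms at
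every $z_0$ with $(z_0,T)\in\Sigma$.

iv) There are times $t_k\to\infty$, a smooth conformal half-harmonic map $u_\infty$, and a set
$S\subset S^1$ of at most $E(u_0)/\delta$ points such that $u(t_k)\to u_\infty$ weakly in
$H^1(B)$ and locally smoothly on $\bar B\setminus S$. Along these times a bubble forms at every
point of $S$.
\end{theorem}

\begin{remark}\label{rem}
For parallelizable normal bundle this is Theorem 1.2 of \cite{St}, together with Theorem 1.1 of
that paper. We have spelled out two conventions concerning singular times. First, smoothness at
such a time refers to derivatives in $z$, as in \cite[Theorem 1.1.ii), Proposition 4.11]{St}.
Since the equation is non-local, higher time derivatives at a regular point also involve the
singular points, and we make no claim about them at that instant. Second, the solution in
\cite{St} is assembled from pieces that are also of class $H^1$ in space-time
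\cite[Definition 6.3]{St}. So is ours: by \eqref{L2H1} below,
$u\in H^1(S^1\times[t_0,t_1])$ whenever $(t_0,t_1]$ contains no singular time.
\end{remark}

\subsection{Key features of the proof and related work}
Let $Q=1-P$, and let $H$ be the Hilbert transform, so that $\Lambda=H\partial_\phi$.
For a map into $N$ we have $Q(u)u_\phi=0$, and hence $Q(u)\Lambda u=-[H,Q(u)]u_\phi$.
From this identity we obtain
\begin{equation}\label{idea}
  \|Q(u)\Lambda u\|_{H^s}\le C\|Q(u)\|_{H^{s+1/2}}\|u_\phi\|_{L^2},\qquad s\ge0 .
\end{equation}
Each factor on the right can be given its own cut-off function, because this does not disturb the
relation $Q(u)u_\phi=0$.

For $s=0$ the first factor is small where the energy is small, which gives the basic local
$H^1$-estimate. This replaces the elliptic equation for the signed distance to $N$ and the
reflection argument in \cite{St}, and it removes the need for a normal frame. For $s>0$ the bound
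is linear in the highest norm, so one differential inequality controls all derivatives. This
replaces the two interlaced families of estimates in \cite[Section 4]{St}. Finally, the
commutator loses only half a derivative, so Picard iteration gives local existence, without the
regularization and Galerkin approximation used in \cite{St,RSW}.

Two further short arguments complete the proof. Uniqueness follows from the fact that short
chords of $N$ are almost tangent. Point singularities of the limit maps are removed by an
ordinary differential inequality, where \cite{St} appeals to the boundary regularity theorem of
Gr\"uter--Hildebrandt--Nitsche \cite{GHN}. We use no result on half-harmonic maps or minimal
surfaces without proof.

The overall strategy and the energy estimates of Section \ref{energy} are those of Struwe
\cite{St85,St}. Rewriting the normal part by means of $Q(u)u_\phi=0$ goes back to
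Da Lio--Rivi\`ere \cite{DR1,DR2}, and a link with their commutator estimates is already suggested
in \cite{St}. Commutators with $H$ are used for higher regularity in stationary problems by
Lenzmann--Schikorra \cite{LS} and Da Lio--Pigati \cite{DP}. The proof of \eqref{idea} is the
classical computation of the Hilbert--Schmidt norm of a Hankel operator; see \cite{Pe}.
Fixed-point arguments for semilinear forms of \eqref{flow} appear in \cite{We3,KM}, and Wright
\cite[Proposition 3.1]{Wr} observed that bubbles can be extracted from individual time slices.
Our contribution is to show that the elementary bound \eqref{idea}, once localized, suffices for
the whole regularity theory of the flow. We do not reprove Wright's stronger uniqueness theorem.

\subsection{Outline}
Sections \ref{energy}--\ref{higher} contain the a-priori estimates. Short-time solutions are
constructed in Sections \ref{local} and \ref{weaksol}, and uniqueness is shown in
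Section \ref{uniq}. Sections \ref{blow} and \ref{asym} finish the proof of Theorem \ref{main}.
The Appendix treats point singularities.

\subsection{Notation}
Fix $\pi_N\in C_c^\infty(\R^n;\R^n)$ that agrees near $N$ with the nearest-point projection, and
set $P=d\pi_N$ and $Q=1-P$ on all of $\R^n$. Taylor's formula for $\pi_N$ gives
\begin{equation}\label{chord}
  |Q(p)(p-q)|\le C|p-q|^2\quad\hbox{for }p,q\in N .
\end{equation}
Constants may always depend on $N$. For $z_0\in S^1$ and $0<R\le1$ let
$I_R(z_0)=B_R(z_0)\cap S^1$. Fix $\varphi_{z_0,R}\in C_c^\infty(B_{2R}(z_0))$ with values in
$[0,1]$, equal to $1$ on $B_R(z_0)$, and with $|\nabla\varphi_{z_0,R}|\le C/R$.

The operators $\Lambda$ and $H$ have the Fourier symbols $|k|$ and $-i\sgn k$. On $H^s(S^1)$ we
use the norm
\[
  \|f\|_s^2=2\pi\sum_{k\in\Z}(1+|k|)^{2s}|\hat f(k)|^2 .
\]
Besides the Sobolev embedding and trace theorems, we need the standard composition estimate
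\begin{equation}\label{moser}
  \|f(v)\|_s\le C(1+\|v\|_s)\quad\hbox{for }f\in C^\infty(\R^n),\ v\in H^s(S^1;\R^n),\ s\ge1,
\end{equation}
where $C$ depends on $f$, $s$, and a bound for $\|v\|_{L^\infty}$. This is
\cite[Theorem 2.87]{BCD}, transferred to $S^1$ by a partition of unity.

If $f$ vanishes on an open set $I\subset S^1$, Poisson's formula bounds all its derivatives by
$C\|f\|_0$ locally on $B\cup I$. For uniformly bounded maps, smooth bounds locally on $I$
therefore give smooth bounds locally on $B\cup I$. Likewise, convergence in
$L^2(S^1)\cap H^{1/2}_{loc}(I)$ gives convergence in $H^1_{loc}(B\cup I)$.

\section{Energy inequality and first consequences}\label{energy}
Let $u$ be a smooth solution of the flow for $t_0\le t\le t_1$, with energy at most $E_0$.
Since $u_t\cdot\Lambda u=-|u_t|^2$ on $S^1$, Green's formula gives
\begin{equation}\label{ee}
  D:=E(u(t_0))-E(u(t_1))=\int_{t_0}^{t_1}\|u_t\|_0^2\,dt .
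\end{equation}
This quantity also controls the change of the local energy
\[
  E_{z_0,R}(t)=\frac12\int_B\varphi_{z_0,R}|\nabla u(t)|^2dz .
\]

\begin{lemma}\label{le}
For $z_0\in S^1$ and $0<R\le1$ we have
\[
  -D-\varepsilon\le E_{z_0,R}(t_1)-E_{z_0,R}(t_0)\le\varepsilon,
  \quad\hbox{where }\varepsilon=C\sqrt{DE_0(t_1-t_0)/R}.
\]
\end{lemma}

\begin{proof}
With $\varphi=\varphi_{z_0,R}$, Green's formula gives
\[
  \frac d{dt}E_{z_0,R}=-\int_{S^1}\varphi|u_t|^2d\phi-\int_Bu_t\cdot\nabla u\,\nabla\varphi\,dz .
\]
As $|u_t|^2$ is subharmonic, its integral over any circle $|z|=r<1$ is at most $\|u_t\|_0^2$.
Its integral over $B\cap B_{2R}(z_0)$ is thus at most $2R\|u_t\|_0^2$, and the last term above is
bounded by $C(E_0/R)^{1/2}\|u_t\|_0$. Now integrate in time and use \eqref{ee}.
\end{proof}

\section{A regularity estimate}\label{reg}
For a scalar or matrix-valued function $b$ write $[H,b]v=H(bv)-bHv$.

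\begin{lemma}\label{comm}
For $s\ge0$, $b\in H^{s+1/2}(S^1)$, and $v\in L^2(S^1)$ we have
\[
  \|[H,b]v\|_s\le C_0\|b\|_{s+1/2}\|v\|_0
\]
with an absolute constant $C_0$. If $b$ is smooth, then also
$\|[H,b]v_\phi\|_s\le C_0\|b\|_{s+3/2}\|v\|_0$.
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of $[H,b]v$ is
\[
  c_k=-i\sum_l(\sgn k-\sgn l)\,\hat b(k-l)\hat v(l).
\]
Only terms with $kl\le0$ contribute, and for these $|k-l|=|k|+|l|$. By the Cauchy--Schwarz
inequality,
\[
  |c_k|^2\le4\sum_{|j|\ge|k|}|\hat b(j)|^2\sum_l|\hat v(l)|^2 .
\]
Multiply by $(1+|k|)^{2s}$ and sum over $k$, using
$\sum_{|k|\le|j|}(1+|k|)^{2s}\le2(1+|j|)^{2s+1}$. For $v_\phi$ in place of $v$, bound the
additional factor $|l|$ by $|k-l|$.
\end{proof}

Let $u\in H^{1/2}(S^1;N)$ and $\chi\in C^\infty(S^1)$. By the second estimate of the lemma, the
function $K_\chi u:=[H,\chi]u_\phi$ is smooth, with all derivatives bounded independently of
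$u$. We have
\begin{equation}\label{cut}
  H(\chi u_\phi)=\chi\Lambda u+K_\chi u,\qquad
  \Lambda(\chi u)=\chi\Lambda u+K_\chi u+H(\chi_\phi u).
\end{equation}
In particular, local $L^2$-bounds for $u_\phi$ give local $L^2$-bounds for $\Lambda u$.
We can now localize \eqref{idea}.

\begin{lemma}\label{key}
Let $I\subset S^1$ be open, let $u\in H^{1/2}(S^1;N)\cap H^1_{loc}(I)$, and let
$\eta,\chi\in C_c^\infty(I)$. Then for $s\ge0$
\begin{equation}\label{key1}
  \|\eta\chi Q(u)\Lambda u\|_s\le C_0\|\eta Q(u)\|_{s+1/2}\big(\|\chi u_\phi\|_0+C\big).
\end{equation}
If $\chi=1$ on the support of $\eta$, then $G:=(1+\Lambda)(\eta u)-\eta P(u)\Lambda u$ satisfies
\begin{equation}\label{key2}
  \|G\|_{s-1/2}\le C\|\eta Q(u)\|_s(1+\|\chi u\|_1)+C(1+\|\chi u\|_{s-1/2})
\end{equation}
for $s\ge1$. The constants $C$ depend only on $N$, $s$, $\eta$, and $\chi$.
\end{lemma}

\begin{proof}
Put $b=\eta Q(u)$. Then $b\chi u_\phi=0$, so \eqref{cut} gives
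\[
  b\chi\Lambda u=-[H,b](\chi u_\phi)-bK_\chi u .
\]
Lemma \ref{comm} and the bound $\|bK_\chi u\|_s\le C\|b\|_s$ yield \eqref{key1}. Estimate
\eqref{key2} then follows from
\[
  G=\eta\chi Q(u)\Lambda u+K_\eta u+H(\eta_\phi\chi u)+\eta\chi u.\qedhere
\]
\end{proof}

The next result is our version of \cite[Proposition 3.3]{St}.

\begin{proposition}\label{H1}
There is $\delta=\delta(N)>0$, and for each $0<R\le1$ there are $0<\rho<R$ and $C$, with the
following property. If $u\in H^1(S^1;N)$, $z_0\in S^1$, and $E(u;B_R(z_0))\le2\delta$, then
\[
  \|u_\phi\|_{L^2(I_\rho(z_0))}\le2\|P(u)\Lambda u\|_{L^2(I_R(z_0))}+C .
\]
\end{proposition}

\begin{proof}
A point in the plane has zero capacity. So there are $\rho=\rho(R,\delta)>0$ and
$\eta\in C_c^\infty(B_R(z_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_{2\rho}(z_0)$, and
$\|\eta\|_{H^1(\R^2)}^2\le\delta$. By the trace theorem,
\[
  \|\eta Q(u)\|_{1/2}\le C\|\eta Q(u)\|_{H^1(B)}\le C_1\sqrt\delta,\qquad C_1=C_1(N).
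\]
Fix $\delta$ so that $C_0C_1\sqrt\delta\le1/2$. Choose $\chi\in C_c^\infty(I_{2\rho}(z_0))$ with
$0\le\chi\le1$ and $\chi=1$ on $I_\rho(z_0)$; then $\eta\chi=\chi$.

The operator $H$ is an $L^2$-isometry on functions of mean zero, and
$\int\chi u_\phi\,d\phi=-\int\chi_\phi u\,d\phi$ is bounded. Hence \eqref{cut} and \eqref{key1}
with $s=0$ give
\[
  \|\chi u_\phi\|_0\le\|\chi\Lambda u\|_0+C
  \le\|\chi P(u)\Lambda u\|_0+\tfrac12\|\chi u_\phi\|_0+C.\qedhere
\]
\end{proof}

\section{Higher regularity}\label{higher}
We now use the two cut-off functions in the opposite order.

\begin{proposition}\label{smooth}
Let $u$ be a smooth solution for $t_0\le t<t_1$, where $t_1\le t_0+1$. Suppose that
$E(u(t))\le E_0$ and $E(u(t);B_R(z_0))\le2\delta$ for these $t$. Let $I=I_\rho(z_0)$ be as in
Proposition \ref{H1}. Then for $\eta\in C_c^\infty(I)$, $s\ge1$, and $\tau>0$ we have
\[
  \|\eta u(t)\|_s\le C(E_0,R,\eta,s,\tau)\quad\hbox{for }t_0+\tau\le t<t_1 .
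\]
One may take $\tau=0$ if $C$ is allowed to depend on bounds for the derivatives of $u(t_0)$
on $I$.
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(I)$ equal to $1$ on the support of $\eta$, and let
$m(t)=1+\|\chi u(t)\|_1^2$. Proposition \ref{H1} and \eqref{ee} give
$\int_{t_0}^{t_1}m\,dt\le C$. The flow equation yields $(\eta u)_t+(1+\Lambda)(\eta u)=G$. Taking
the $H^s$-product with $\eta u$ and using \eqref{key2}, we find
\begin{equation}\label{di}
\begin{split}
  \frac d{dt}\|\eta u\|_s^2+\|\eta u\|_{s+1/2}^2&\le\|G\|_{s-1/2}^2\\
  &\le Cm\|\eta Q(u)\|_s^2+C(1+\|\chi u\|_{s-1/2}^2).
\end{split}
\end{equation}

First let $s=1$ and $y=1+\|\eta u\|_1^2$. By the chain rule $\|\eta Q(u)\|_1^2\le Cy$, so that
$y'\le Cmy$. Gronwall's inequality gives $y(t)\le Cy(t')$ whenever $t'\le t$. Since $y\le Cm$,
averaging over $t'\in[t_0,t_0+\tau]$ proves the claim for $s=1$.

As $\eta$ was arbitrary, $m$ is also bounded on $[t_0+\tau,t_1)$. We apply \eqref{moser} to
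$\eta Q(u)=\eta Q(\chi u)$. On this interval \eqref{di} then becomes
\begin{equation}\label{di2}
  \frac d{dt}\|\eta u\|_s^2+\|\eta u\|_{s+1/2}^2\le C(1+\|\chi u\|_s^2).
\end{equation}
Suppose that $\int_{t_0+\tau}^{t_1}\|\chi u\|_s^2dt$ has been bounded for every
$\chi\in C_c^\infty(I)$ and every $\tau>0$, as is the case for $s=1$. Integrate \eqref{di2} from
a time in $[t_0+\tau,t_0+2\tau]$ at which $\|\eta u\|_s^2$ does not exceed its mean over that
interval. This bounds $\|\eta u(t)\|_s$ for $t\ge t_0+2\tau$, and it also bounds
$\int_{t_0+2\tau}^{t_1}\|\eta u\|_{s+1/2}^2dt$. The claim follows by induction on
$s=1,\frac32,2,\dots$.

For $\tau=0$, start all integrations at $t_0$.
\end{proof}

The stationary case is simpler still.

\begin{lemma}\label{ell}
Let $I\subset S^1$ be open. If $v\in H^{1/2}(S^1;N)\cap H^1_{loc}(I)$ solves \eqref{static} on
$I$, then $v$ is smooth on $B\cup I$.
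\end{lemma}

\begin{proof}
Here $G=(1+\Lambda)(\eta v)$. By \eqref{key2} and \eqref{moser}, $v\in H^s_{loc}(I)$ implies
$v\in H^{s+1/2}_{loc}(I)$ for every $s\ge1$.
\end{proof}

\section{Local existence}\label{local}

\begin{proposition}\label{exist}
For smooth $u_0\colon S^1\to N$, problem \eqref{flow} has a smooth solution on some interval
$[0,T]$, $T>0$.
\end{proposition}

\begin{proof}
For arbitrary $u\in H^1(S^1;\R^n)$ set
\[
  F(u)=[H,P(u)]u_\phi=\Lambda(\pi_N(u))-P(u)\Lambda u .
\]
The map $u\mapsto P(u)$ is Lipschitz on bounded subsets of $H^1$. By Lemma \ref{comm}, so is
$F\colon H^1\to H^{1/2}$. By the same lemma and \eqref{moser}, $F$ maps bounded subsets of $H^s$
to bounded subsets of $H^{s-1/2}$ for all $s\ge1$. Moreover,
\[
  \|e^{-t\Lambda}f\|_{s+\sigma}\le Ct^{-\sigma}\|f\|_s
  \quad\hbox{for }0<t\le1,\ 0\le\sigma\le1 .
\]
Taking $\sigma=1/2$, we see that for small $T$ the map
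\[
  u\mapsto e^{-t\Lambda}u_0+\int_0^te^{-(t-t')\Lambda}F(u(t'))\,dt'
\]
is a contraction of the closed ball of radius $\|u_0\|_1+1$ in $C([0,T];H^1)$. Let $u$ be its
fixed point. If $u$ is bounded in $H^s$, the choice $\sigma=3/4$ shows that it is bounded in
$H^{s+1/4}$. Hence $u$ is continuous with values in every $H^s$, and the equation
$u_t+\Lambda u=F(u)$ gives smoothness in $t$.

To see that $u$ stays in $N$ we argue as for the harmonic map flow \cite{ES}. The function
$w=u-\pi_N(u)$ vanishes at $t=0$ and satisfies
\[
  w_t+\Lambda w=-P(u)(u_t+\Lambda u).
\]
After decreasing $T$, the values of $u$ are close to $N$. Then the right-hand side is tangent to
$N$ at $\pi_N(u)$, while $w$ is normal. Thus $\frac d{dt}\|w\|_0^2\le0$ and $w=0$. Consequently
$F(u)=Q(u)\Lambda u$, and $u$ solves \eqref{flow}.
\end{proof}

In particular, a smooth solution that stays bounded in every $H^s$ as $t\uparrow T<\infty$ can be
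continued from its limit at time $T$. The continuation is smooth across $T$, because the equation
determines all time derivatives there.

\section{Weak solutions}\label{weaksol}

\begin{proposition}\label{rough}
For any $u_0\in H^{1/2}(S^1;N)$, problem \eqref{flow} has a weak solution on some interval
$[0,T)$ that is smooth for $t>0$ and satisfies \eqref{ei} on this interval. If $u_0$ is smooth on
an open set $J\subset S^1$, then $u(t)\to u_0$ locally smoothly on $B\cup J$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
We approximate the data in the manner of Schoen--Uhlenbeck \cite{SU}. Let $v_k$ be the
mollification of $u_0$ on $S^1$ at scale $1/k$. Averaging $|v_k(z)-u_0(z')|^2$ over
$z'\in I_{1/k}(z)$ gives
\[
  \dist(v_k(z),N)^2\le C\int_{I_{1/k}(z)}\int_{I_{1/k}(z)}
  \frac{|u_0(z')-u_0(z'')|^2}{|z'-z''|^2}\,|dz'|\,|dz''|\to0,
\]
uniformly in $z\in S^1$. So for large $k$ the boundary values of $\pi_N(v_k)$ define smooth maps
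$u_{0k}\colon S^1\to N$. They converge to $u_0$ in $H^{1/2}(S^1)$, since composition with $\pi_N$
is continuous on $H^1(B)$. They also converge locally smoothly on $J$.

Choose $E_0$ and $R$ with $E(u_{0k})\le E_0$ and $E(u_{0k};B_{2R}(z_0))\le\delta$ for all $k$ and
all $z_0\in S^1$. Let $u_k$ be a maximal smooth solution with data $u_{0k}$. By Lemma \ref{le}
there is $0<T\le1$, independent of $k$, such that
\[
  E(u_k(t);B_R(z_0))\le\delta+CE_0\sqrt{t/R}\le2\delta
\]
as long as $t<T$ and $u_k$ exists. Apply Proposition \ref{smooth} on finitely many arcs covering
$S^1$. It follows that $u_k$ exists on $[0,T)$, and that for each $\tau>0$ all its derivatives
are bounded on $[\tau,T)$, uniformly in $k$.

A subsequence therefore converges to a smooth solution $u$ on $(0,T)$. Identity \eqref{ee} for
$u_k$ gives \eqref{ei} and $\|u(t)-u_0\|_0^2\le tE_0$. The last assertion follows from the case
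$\tau=0$ of Proposition \ref{smooth}, applied to $u_k$ at $z_0\in J$ with $R$ decreased so that
$\overline{I_R(z_0)}\subset J$.
\end{proof}

\section{Uniqueness}\label{uniq}

\begin{proposition}\label{unique}
Let $u$ and $v$ be weak solutions on $[0,T)$ with non-increasing energy, both in $H^1(S^1)$ at
almost every time. If $u(0)=v(0)$, then $u=v$.
\end{proposition}

\begin{proof}
By continuity in $L^2$, it suffices to show that $u(t_0)=v(t_0)$ implies $u=v$ on some interval
$[t_0,t_1]$ with $t_1>t_0$. Weak continuity and monotonicity of the energy give
$u(t),v(t)\to u(t_0)$ strongly in $H^1(B)$ as $t\downarrow t_0$. Hence there are $R>0$ and
$t_1>t_0$ such that Proposition \ref{H1} applies to $u(t)$ and $v(t)$ at every $z_0\in S^1$, for
almost every $t\in[t_0,t_1]$. Since $u_t$ and $v_t$ are square-integrable, we obtain
\begin{equation}\label{L2H1}
  g:=\|u_\phi\|_0+\|v_\phi\|_0=\|\Lambda u\|_0+\|\Lambda v\|_0\in L^2([t_0,t_1]).
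\end{equation}

The difference $w=u-v$ solves $w_t+\Lambda w=Q(u)\Lambda u-Q(v)\Lambda v$. By \eqref{chord} we
have $|Q(u)w|+|Q(v)w|\le C|w|^2$, and $Q$ is symmetric along $N$. Testing with $w$, and using
$\|w\|_{L^4(S^1)}^2\le C\|w\|_{1/4}^2\le C\|w\|_0\|w\|_{1/2}$, we get
\[
  \frac12\frac d{dt}\|w\|_0^2+\|w\|_{1/2}^2
  \le\|w\|_0^2+Cg\|w\|_{L^4(S^1)}^2
  \le\|w\|_{1/2}^2+C(1+g^2)\|w\|_0^2 .
\]
Gronwall's inequality gives $w=0$ on $[t_0,t_1]$.
\end{proof}

\section{Blow-up}\label{blow}
The following compactness lemma produces both the bubbles and the limit at infinite time.

\begin{lemma}\label{compact}
Let $v_k\in C^\infty(S^1;N)$ converge weakly in $H^1(B)$ to $v$, and let $Z\subset S^1$ be
finite. Suppose that for each $z\in S^1\setminus Z$ there is $R>0$ such that
$E(v_k;B_R(z))\le2\delta$ for large $k$ and $P(v_k)\Lambda v_k\to0$ in $L^2(I_R(z))$. Then
$v_k\to v$ in $H^1_{loc}(\bar B\setminus Z)$. Moreover, $v$ is smooth on $\bar B$, half-harmonic,
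and conformal.
\end{lemma}

\begin{proof}
We have $v_k\to v$ in $L^2(S^1)$, so $v\in H^{1/2}(S^1;N)$. By Proposition \ref{H1} the sequence
is bounded in $H^1_{loc}(S^1\setminus Z)$. Thus, locally on $S^1\setminus Z$, we have $v_k\to v$
uniformly and in $H^{1/2}$, and by \eqref{cut} also $\Lambda v_k\rightharpoonup\Lambda v$ in
$L^2$. This gives the asserted convergence and shows that $v$ solves \eqref{static} on
$S^1\setminus Z$.

By Lemma \ref{ell}, $v$ is smooth on $\bar B\setminus Z$. Lemma \ref{remove} in the Appendix then
gives $v\in H^1(S^1)$, and Lemma \ref{ell} with $I=S^1$ shows that $v$ is smooth on $\bar B$.
Finally, the holomorphic function
\[
  4z^2v_z\cdot v_z=r^2|v_r|^2-|v_\phi|^2-2ir\,v_r\cdot v_\phi
\]
is real on $S^1$ and zero at the origin. It therefore vanishes identically, and $v$ is conformal.
\end{proof}

Now let $u$ be a smooth solution on $(0,T)$ with energy at most $E_0$, where $T\le\infty$. Near
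$T$ the function $\|u_t\|_0^2$ is integrable, but $1/\min\{1,T-t\}$ is not. So there are times
$t_k\uparrow T$ with
\begin{equation}\label{times}
  \ell_k\|u_t(t_k)\|_0^2\to0,\quad\hbox{where }\ell_k=\min\{1,T-t_k\}.
\end{equation}
Passing to a subsequence, we may assume that $u_k:=u(t_k)\rightharpoonup u_T$ in $H^1(B)$, with
$u_T\in H^{1/2}(S^1;N)$, and that $\frac12|\nabla u_k|^2dz\rightharpoonup\mu$ as measures on
$\bar B$. Define
\[
  S=\{z\in S^1:\ \mu(\{z\})\ge2\delta\}.
\]
By lower semi-continuity $\mu\ge\frac12|\nabla u_T|^2dz$, and hence
\begin{equation}\label{drop}
  E(u_T)+2\delta\,\#S\le\mu(\bar B)=\lim_{t\uparrow T}E(u(t)).
\end{equation}

\begin{proposition}\label{finite}
If $T<\infty$, then as $t\uparrow T$ we have $u(t)\to u_T$ in $L^2(S^1)$ and locally smoothly on
$\bar B\setminus S$.
\end{proposition}

\begin{proof}
Convergence in $L^2$ follows from \eqref{ee}. By Lemma \ref{le}, each function $E_{z_0,R}(t)$ has
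a limit as $t\uparrow T$. Evaluating along $t_k$, we find
\begin{equation}\label{lim}
  \lim_{t\uparrow T}E_{z_0,R}(t)=\int\varphi_{z_0,R}\,d\mu .
\end{equation}
If $z_0\in S^1\setminus S$, this is less than $2\delta$ for small $R$, and
Proposition \ref{smooth} applies for $t$ near $T$.
\end{proof}

\begin{proposition}\label{bubble}
Let $T\le\infty$. Along a subsequence of $(t_k)$, a bubble forms at every point of $S$.
\end{proposition}

\begin{proof}
As $S$ is finite, it suffices to treat one point $z_0\in S$. Choose a closed arc $J$ centered at
$z_0$ that contains no other atom of $\mu$ of mass at least $\delta$. For every $R>0$ we have
$\liminf_kE(u_k;B_R(z_0))\ge2\delta$. Hence for large $k$ there is a least radius $r_k>0$ with
\[
  \max_{z\in J}E(u_k;B_{r_k}(z))=\delta,
\]
and $r_k\to0$. Let the maximum be attained at $z_k$. Every accumulation point of $(z_k)$ is an
atom of mass at least $\delta$, so $z_k\to z_0$.

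We claim that $r_k\le2\ell_k$ for large $k$. This is clear if $T=\infty$. If $T<\infty$, apply
Lemma \ref{le} on $[t_k,T)$ with $R=\ell_k=T-t_k$. The energy drop over this interval tends to
zero, so \eqref{lim} gives $E(u_k;B_{2\ell_k}(z_0))\ge2\delta-o(1)$. The claim follows.

Put $a_k=1-r_k$ and
\[
  \Phi_k(z)=z_k\,\frac{z+a_k}{1+a_kz}=z_k+r_kz_k\,\frac{z-1}{1+a_kz},
  \qquad v_k=u_k\circ\Phi_k .
\]
On compact subsets of $\bar B\setminus\{-1\}$ we have $\Phi_k\to z_0$ and $|\Phi_k'|\le Cr_k$.
By conformal invariance, $\Phi_k$ and $v_k$ are bounded in $H^1(B)$. Thus
$\Phi_k\rightharpoonup z_0$, and along a subsequence $v_k\rightharpoonup\bar u$.

Let $z\in S^1\setminus\{-1\}$. For small $R$ and all large $k$, the map $\Phi_k$ takes
$B_R(z)\cap B$ into $B_{r_k}(\Phi_k(z))$, and $\Phi_k(z)\in J$. So $E(v_k;B_R(z))\le\delta$.
Since $\Lambda v_k=|\Phi_k'|(\Lambda u_k)\circ\Phi_k$, the claim and \eqref{times} also give
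\[
  \int_{I_R(z)}|P(v_k)\Lambda v_k|^2d\phi\le Cr_k\|u_t(t_k)\|_0^2\to0 .
\]
Lemma \ref{compact} with $Z=\{-1\}$ now shows that $\bar u$ is smooth, half-harmonic, and
conformal, and that $v_k\to\bar u$ in $H^1_{loc}(\bar B\setminus\{-1\})$.

Finally, $|\Phi_k(z)-z_k|<r_k$ means $|z-1|<|1+a_kz|$, which forces $\operatorname{Re}z>0$. So
each $v_k$ has energy at least $\delta$ in the right half of $B$. The convergence is strong
there, and therefore $E(\bar u)\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.i)--iii)]
Start with the solution from Proposition \ref{rough}, or from Proposition \ref{exist} if $u_0$ is
smooth, and continue it smoothly up to a maximal time $T$. If $T<\infty$, then $S\ne\emptyset$,
since otherwise Proposition \ref{finite} would allow us to continue further. In this case we add
$S\times\{T\}$ to $\Sigma$ and restart the flow from $u_T$ by Proposition \ref{rough}.

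By \eqref{drop}, each point added to $\Sigma$ costs energy at least $2\delta$. So after finitely
many steps we reach a solution that is smooth for all later times, and
$\#\Sigma\le E(u_0)/(2\delta)$. The resulting map $u$ is continuous in $L^2(S^1)$, has
non-increasing energy, and satisfies \eqref{ei}. It solves the equation at all but finitely many
times, so it is a weak solution.

At a singular time $T$, the map $u(T)=u_T$ is smooth on $\bar B\setminus S$. By
Propositions \ref{finite} and \ref{rough}, $u(t)$ converges to it locally smoothly on this set as
$t\to T$ from either side. This proves i). Part ii) is Proposition \ref{unique}, and part iii) is
Proposition \ref{bubble}.
\end{proof}

\section{Asymptotics}\label{asym}

\begin{proof}[Proof of Theorem \ref{main}.iv)]
After a shift in time, $u$ is smooth on $(0,\infty)$. Take $t_k$, $u_\infty$, $\mu$, and $S$ as in
Section \ref{blow}, with $T=\infty$. The bound for $\#S$ follows from \eqref{drop}, and the
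bubbles are given by Proposition \ref{bubble}.

For $z_0\in S^1\setminus S$ choose $R$ with $\int\varphi_{z_0,R}\,d\mu<2\delta$. The energy drop
over $[t_k-1,t_k]$ tends to zero. By Lemma \ref{le}, for large $k$ we thus have
\[
  E(u(t);B_R(z_0))\le E_{z_0,R}(t_k)+o(1)\le2\delta\quad\hbox{for }t_k-1\le t\le t_k .
\]
Proposition \ref{smooth} bounds all derivatives of $u(t_k)$ near $z_0$. Hence
$u(t_k)\to u_\infty$ locally smoothly on $\bar B\setminus S$. Since $\|u_t(t_k)\|_0\to0$ by
\eqref{times}, Lemma \ref{compact} with $Z=S$ shows that $u_\infty$ is smooth on $\bar B$,
half-harmonic, and conformal.
\end{proof}

\section{Appendix}
It remains to remove point singularities. We combine the Pohozaev identity, as used by
Sacks--Uhlenbeck \cite{SaU}, with a differential inequality for the angular energy. Such
inequalities are familiar from the study of necks; see Parker \cite{Pa} and, for free
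boundaries, \cite{JLZ,LSZ}. The proof uses none of the results of
Sections \ref{energy}--\ref{asym}.

\begin{lemma}\label{remove}
Suppose that $v\in H^{1/2}(S^1;N)$ is smooth and solves \eqref{static} on
$I_R(z_0)\setminus\{z_0\}$. Then $v\in H^1_{loc}(I_R(z_0))$.
\end{lemma}

\begin{proof}
Map $B$ conformally onto the strip $\{(x,y):0<y<\pi\}$, sending $z_0$ to $x=-\infty$. Near $z_0$
the boundary derivative $|d\phi/dx|$ is comparable to $e^x$. We only consider large negative $x$.
There $v$ is harmonic and smooth up to the edges $y=0,\pi$. Along the edges, $v_x$ is tangent and
$v_y$ is normal to $N$. Hence
\[
  \frac d{dx}\int_0^\pi(|v_x|^2-|v_y|^2)\,dy=-2\big[v_x\cdot v_y\big]_0^\pi=0 .
\]
Since the energy is finite, the integral on the left vanishes. Set
\[
  \Theta(x)=\int_0^\pi|v_y|^2dy=\int_0^\pi|v_x|^2dy,\quad
  A(x)=\int_0^\pi|\nabla v_y|^2dy,\quad M(x)=\max_y|\nabla v| .
\]
Then $\Theta$ is integrable, and Sobolev's inequality on $(0,\pi)$ gives
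\begin{equation}\label{agmon}
  M^2\le C\Theta^{1/2}(\Theta+A)^{1/2}.
\end{equation}
Differentiating $Q(v)v_x=0$ along the edges, we see that $|v_y\cdot v_{xx}|\le CM^3$ there.
Integration by parts, \eqref{agmon}, and Young's inequality now yield
\begin{equation}\label{ode}
  \Theta''=2A+2\big[v_y\cdot v_{xx}\big]_0^\pi\ge2A-CM^3
  \ge\tfrac74A-\tfrac14\Theta-C\Theta^3 .
\end{equation}

We first show that $\Theta(x)\to0$ as $x\to-\infty$. Suppose not. Since $\Theta$ is integrable,
there are $\varepsilon>0$ and infinitely many disjoint compact intervals on each of which
$\Theta$ has a maximum $m\ge2\varepsilon$, while $\Theta\le\varepsilon$ at the end-points. On such
an interval $\Theta''\ge-C(\varepsilon)m^3$. By Taylor's formula, $\Theta>m/2$ within distance
$c(\varepsilon)/m$ of the maximum point. Each interval thus contributes at least
$c(\varepsilon)>0$ to $\int\Theta\,dx$, a contradiction.

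Next fix $x$, and let $p=v(x,0)$ and $q=v(x,\pi)$, so that $|p-q|\le\pi M$. The function
$P(p)v_y$ vanishes at $y=0$. At $y=\pi$ it equals $(P(p)-P(q))v_y=O(M^2)$. The function
$Q(p)v_y$ has integral $Q(p)(q-p)$, which is $O(M^2)$ by \eqref{chord}. After subtracting affine
functions with coefficients of size $O(M^2)$, the first function vanishes at both end-points and
the second has mean zero. In both cases Wirtinger's inequality on $(0,\pi)$ holds with constant
$1$. Therefore
\[
  \Theta^{1/2}\le A^{1/2}+CM^2 .
\]
By \eqref{agmon} and $\Theta\to0$, this gives $\Theta\le(1+o(1))A$ and $M^2\le CA$. From
\eqref{ode} we conclude that, for some $x_0$ and $c>0$,
\[
  \Theta''-\Theta\ge A/4\ge cM^2\quad\hbox{for }x\le x_0 .
\]
In particular, $\Theta$ is convex there. As it tends to zero at $-\infty$, we have $\Theta'\ge0$.
Integrating $\big(e^{-x}(\Theta+\Theta')\big)'=e^{-x}(\Theta''-\Theta)$, we obtain
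\[
  c\int_{-\infty}^{x_0}e^{-x}M^2dx\le e^{-x_0}(\Theta+\Theta')(x_0)<\infty .
\]
Thus $v_\phi$ is square-integrable on both sides of $z_0$. The two one-sided limits of $v$ at
$z_0$ agree, because $|v(x,\pi)-v(x,0)|^2\le\pi\Theta(x)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} Bahouri, H.; Chemin, J.-Y.; Danchin, R.:
{\em Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{DMR} Da Lio, F.; Martinazzi, L.; Rivi\`ere, T.:
{\em Blow-up analysis of a nonlocal Liouville-type equation}, Anal. PDE 8 (2015), 1757--1805.

\bibitem{DP} Da Lio, F.; Pigati, A.:
{\em Free boundary minimal surfaces: a nonlocal approach},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 437--489.

\bibitem{DR1} Da Lio, F.; Rivi\`ere, T.:
{\em Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres},
Anal. PDE 4 (2011), 149--190.

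\bibitem{DR2} Da Lio, F.; Rivi\`ere, T.:
{\em Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and
applications to half-harmonic maps}, Adv. Math. 227 (2011), 1300--1348.

\bibitem{ES} Eells, J.; Sampson, J. H.:
{\em Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{GHN} Gr\"uter, M.; Hildebrandt, S.; Nitsche, J. C. C.:
{\em On the boundary behavior of minimal surfaces with a free boundary which are not minima of
the area}, Manuscripta Math. 35 (1981), 387--410.

\bibitem{JLZ} Jost, J.; Liu, L.; Zhu, M.:
{\em The qualitative behavior at the free boundary for approximate harmonic maps from surfaces},
arXiv:1809.07246.

\bibitem{KM} Koch, K.; Melcher, C.:
{\em Well-posedness of half-harmonic map heat flows for rough initial data}, arXiv:2504.06933.

\bibitem{KMS} Koch, K.; Melcher, C.; S\"uli, E.:
{\em Thresholding scheme for the half-harmonic map heat flow}, arXiv:2609.25912.

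\bibitem{LS} Lenzmann, E.; Schikorra, A.:
{\em On energy-critical half-wave maps into $\mathbb S^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{LSZ} Lin, L.; Sun, A.; Zhou, X.:
{\em Min-max minimal disks with free boundary in Riemannian manifolds}, arXiv:1806.04664.

\bibitem{MS} Millot, V.; Sire, Y.:
{\em On a fractional Ginzburg-Landau equation and $1/2$-harmonic maps into spheres},
Arch. Ration. Mech. Anal. 215 (2015), 125--210.

\bibitem{Pa} Parker, T. H.:
{\em Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.

\bibitem{Pe} Peller, V. V.: {\em Hankel operators and their applications}, Springer, 2003.

\bibitem{RSW} Rupflin, M.; Struwe, M.; Wright, C.:
{\em Flowing to free boundary minimal surfaces}, arXiv:2605.19574.

\bibitem{SaU} Sacks, J.; Uhlenbeck, K.:
{\em The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) 113 (1981), 1--24.

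\bibitem{SU} Schoen, R.; Uhlenbeck, K.:
{\em Boundary regularity and the Dirichlet problem for harmonic maps},
J. Differential Geom. 18 (1983), 253--268.

\bibitem{St85} Struwe, M.:
{\em On the evolution of harmonic mappings of Riemannian surfaces},
Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{St} Struwe, M.:
{\em Plateau flow or the heat flow for half-harmonic maps}, Anal. PDE 17 (2024), 1397--1438.
Statement numbers refer to arXiv:2202.02083.

\bibitem{We1} Wettstein, J.:
{\em Uniqueness and regularity of the fractional harmonic gradient flow in $S^{n-1}$},
Nonlinear Anal. 214 (2022).

\bibitem{We2} Wettstein, J.:
{\em Existence, uniqueness and regularity of the fractional harmonic gradient flow in general
target manifolds}, arXiv:2109.11458.

\bibitem{We3} Wettstein, J.:
{\em Half-harmonic gradient flow: aspects of a non-local geometric PDE},
Math. Eng. 5 (2023), no. 3, 1--38.

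\bibitem{Wr} Wright, C.:
{\em Uniqueness of weak solutions of the Plateau flow},
Calc. Var. Partial Differential Equations 63 (2024), Paper No. 152.
Statement numbers refer to arXiv:2303.12650.

\end{thebibliography}
\end{document}
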